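# Undecidability of limit set dynamics, directly from the halting problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Lena and Margara proved that a nonempty property of the limit set dynamics of cellular automata is undecidable if it implies stability or the existence of a unique subshift attractor. Their proof rests on Kari's nilpotency theorem, and through it on Robinson's aperiodic tiles. We give a short proof that assumes only compactness and the undecidability of the halting problem. One construction yields both of their theorems and all six of their applications.

## 1. Introduction

### Definitions

A *cellular automaton* (CA) is a map $F:A^{\mathbb Z}\to A^{\mathbb Z}$, with $A$ finite, given by a local rule. Its *limit set* is $\Omega_F=\bigcap_n F^n(A^{\mathbb Z})$. It is *stable* if $\Omega_F=F^n(A^{\mathbb Z})$ for some $n$.

An *attractor* is a set $\bigcap_n F^n(U)$, where $U$ is nonempty and clopen and $F(U)\subseteq U$. A *subshift attractor* is a shift-invariant attractor. The limit set is always one.

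A set $\mathcal P$ of CA is a *property of limit set dynamics* if membership of $F$ depends only on the set $\Omega_F$ and the restriction $F|_{\Omega_F}$. As in [2], the alphabet is part of the input.

### The theorem

**Theorem.** *Let $\mathcal P$ be a nonempty property of limit set dynamics. Suppose that every CA in $\mathcal P$ is stable or has a unique subshift attractor. Then the halting problem many-one reduces to $\mathcal P$. In particular, $\mathcal P$ is undecidable.*

**Corollary.** *For each of the following properties, it is undecidable whether $F|_{\Omega_F}$ has it: being transitive, closing, injective, the identity, expansive, or positively expansive.*

### Previous work

These results are due to Di Lena and Margara [2]. They state one theorem for each hypothesis, and the statement above contains both. I know of no simpler proof than theirs in the literature. It has three parts.

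1. It cites Kari's theorem [5] that nilpotency is undecidable for CA with a spreading state. Kari's proof builds a deterministic version of Robinson's aperiodic tile set [7] and runs Turing machines inside its hierarchy. This is the hard part. It cannot be bypassed, since nilpotency is itself one of the properties covered by the Theorem.
2. It modifies a CA with a spreading state so that it is unstable unless nilpotent, which is checked by analysing preimages. It then takes the product with a member of $\mathcal P$.
3. For the Corollary, it proves that a limit set on which the CA is closing is a mixing shift of finite type. This uses the Formenti–Kůrka theory of subshift attractors and the surjectivity of closing maps. A theorem of Hurd then gives stability.

Another route to part 1 is the two-prime construction of Aanderaa and Lewis [1], explained by Jeandel and Vanier [4, Section 4] and adapted to translational tilings by Greenfeld and Tao [3].

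### What is new

The contribution is the proof, which has two independent halves.

**Section 2 replaces parts 2 and 3.** We keep the product with a layer that can die, as in [2] and in the spirit of [6]. We let each live cell carry one bit of the minimum automaton, the standard example of an unstable CA. Instability then follows by counting zeros. (The lemma in [2] also dates a configuration by a growing hole.) The Corollary needs only a few more lines, and part 3 disappears.

**Section 3 replaces part 1.** From Aanderaa and Lewis we take two ideas: finite automata compare shifted copies of a $p$-adic sequence, and the valuations at two primes serve as coordinates of a tiling. As in [3], we read the last nonzero digit along arithmetic progressions. The simplification is to compare three copies instead of two. The positions of disagreement then form exactly a subgroup $p^a\mathbb Z$. As a result, one short induction forces the whole hierarchy, and the primes 3 and 5 suffice.

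### The link between the two halves

A *tested automaton* is a CA $K$ of radius 1 together with a *test*, which is a condition on the states of a cell and its two neighbours. A *good orbit* is a sequence $(z^t)_{t\in\mathbb Z}$ with $K(z^t)=z^{t+1}$ in which every cell passes the test at every time.

**Proposition.** *From a Turing machine $M$ one can compute a tested automaton that has a good orbit if and only if $M$ never halts on the blank tape.*

This is a reformulation of Kari's result: a CA with a spreading state $s$ is non-nilpotent exactly when it has a good orbit for the test "the state is not $s$". A reader who grants Kari's theorem, as [2] does, needs only Section 2.

## 2. Proof of the Theorem and the Corollary

Let $F$ be a CA on the alphabet $A$, and let $K$ be a tested automaton on the alphabet $C$. Put
$$B=A\ \sqcup\ (A\times C\times\{0,1\}).$$
Call a cell *dead* if its state lies in $A$, and *alive* otherwise. Define a CA $H$ on $B^{\mathbb Z}$ as follows.

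- The $A$-layer, which is present in every cell, evolves by $F$.
- A cell is alive at the next step exactly when it and both its neighbours are alive and its $C$-layer passes the test.
- In that case its $C$-state is updated by $K$, and its bit becomes the minimum of its own bit and its neighbours' bits.

**Lemma 1.**

(i) *If $K$ has no good orbit, then $\Omega_H=\Omega_F$, and $H=F$ on this set.*

(ii) *If $K$ has a good orbit, then $H$ is unstable and has at least two subshift attractors, and $H|_{\Omega_H}$ has none of the six properties in the Corollary.*

*Proof.* We have $H=F$ on $A^{\mathbb Z}$, and the $A$-layer always evolves by $F$. Hence $\Omega_H\cap A^{\mathbb Z}=\Omega_F$.

(i) Suppose that a point of $\Omega_H$ has a live cell, say cell $0$. For any $n$, write this point as $H^{2n+1}(y)$. In the orbit of $y$, all cells of $[-n,n]$ are alive and pass the test at times $0,\dots,n$. Centring these rectangles at the origin and using compactness, we get a good orbit, a contradiction. Thus $\Omega_H\subseteq A^{\mathbb Z}$, which proves (i).

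(ii) Let $(z^t)$ be a good orbit and fix $x\in\Omega_F$. We write configurations in which all cells are alive as triples of layers.

*Instability.* Start from $(x,z^0,\cdots11011\cdots)$. After $n$ steps all cells are alive and exactly $2n+1$ bits are zero. An all-alive configuration in $H^{n+1}(B^{\mathbb Z})$ has undergone $n+1$ steps of the minimum rule, so it has either no zeros or at least $2n+3$. Hence $H^n(B^{\mathbb Z})\ne H^{n+1}(B^{\mathbb Z})$ for every $n$.

*Five of the six properties.* Let $y=(x,z^0,\cdots000\cdots)$, and obtain $y^{(i)}$ from $y$ by changing bit $i$ to $1$. Both lie in $\Omega_H$. Indeed, an $n$-th preimage is given by an $n$-th preimage of $x$, the configuration $z^{-n}$, and bits equal to $1$ nowhere (for $y$) or exactly on $[i-n,i+n]$ (for $y^{(i)}$).

The points $y$ and $y^{(i)}$ differ in one cell and have the same image. So $H|_{\Omega_H}$ is neither left- nor right-closing. It is not injective, hence neither the identity nor expansive (expansive maps are invertible by definition). Since $y^{(i)}\to y$ as $i\to\infty$, it is not positively expansive.

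*Attractors and transitivity.* Let $U$ be the clopen set of configurations in which cell $0$ is dead. Then $A^{\mathbb Z}\subseteq U$ and $H(U)\subseteq U$. In $H^n(U)$ all cells of $[-n,n]$ are dead. Therefore
$$\bigcap_nH^n(U)=\Omega_H\cap A^{\mathbb Z}=\Omega_F.$$
This subshift attractor does not contain $y$, so it differs from $\Omega_H$. Finally, $\Omega_H\cap U$ and $\Omega_H\setminus U$ are nonempty and open in $\Omega_H$, and no orbit leads from the first to the second. So $H|_{\Omega_H}$ is not transitive. ∎

*Proof of the Theorem.* Fix $F\in\mathcal P$. Given $M$, compute $K$ by the Proposition, and then $H$. If $M$ halts, then $H\in\mathcal P$ by (i). If it does not, then $H\notin\mathcal P$ by (ii). ∎

*Proof of the Corollary.* Use the same reduction with a constant map $F$. Its limit set is a single point, on which all six properties hold. ∎

## 3. Proof of the Proposition

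### 3.1 Computation tables

We begin with the textbook encoding of a computation as a tiling with a fixed corner [8]. From $M$ we compute a finite set $W$, an element $w_*\in W$ and a relation $R\subseteq W^3$ with the following property. The machine never halts if and only if there is a *table*, that is, a map $T:\mathbb N^2\to W$ with
$$T(0,0)=w_*,\qquad \big(T(a,b),\,T(a+1,b),\,T(a,b+1)\big)\in R\quad\text{for all }a,b\ge0. \tag{1}$$

Here are the details. We may assume that $M$ starts on square $1$, never visits square $0$, which holds a marker $\#$, and never writes a blank. We may also assume that its initial state is non-halting and is never re-entered. The *content* of a square is its symbol, together with the state if the head is there. Let $h$ be the initial content of square $1$, and let $\square$ be a blank without the head. The next content of a square is a function $\varphi$ of three adjacent contents, with $\varphi(\cdot,\#,\cdot)=\#$.

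Let $W$ consist of the triples $(\alpha,\beta,\gamma)$ of contents with no halting state such that $\gamma=\square$ whenever $\beta\in\{h,\square\}$. Let $w_*=(\#,\#,h)$. Put $((\alpha,\beta,\gamma),w',w'')$ in $R$ when $w'$ begins with $\beta,\gamma$ and the middle entry of $w''$ is $\varphi(\alpha,\beta,\gamma)$.

An infinite computation gives a table by recording the three contents around square $a$ at time $b$ (with $\#$ on square $-1$). Conversely, by induction on $b$, the middle entries of row $b$ of any table spell the configuration of $M$ at time $b$. So if a table exists, $M$ never halts.

### 3.2 Digits and observers

Let $p\in\{3,5\}$. For an integer $n\ne0$, let $v_p(n)$ be the exponent of $p$ in $n$, and let
$$f_p(n)=n/p^{v_p(n)}\bmod p$$
be its last nonzero digit in base $p$. Put $v_p(0)=\infty$ and $f_p(0)=1$. We use two facts.

- **(D1)** $f_p(pn)=f_p(n)$. Also, $f_p(n)=f_p(n')$ whenever $n\equiv n'\not\equiv0\pmod{p^j}$.
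- **(D2)** $f_p(2n)\ne f_p(n)$ for $n\neq0$.

Both $f_p$ and $v_p$ are well defined on nonzero residues modulo $p^2$. We give the zero residue valuation $\infty$.

The plan is to store $T(a,b)$ at position $3^a5^b$ of a sequence $\lambda$. A finite automaton numbered $c=3^a5^b$ will check the entries at $c$, $3c$ and $5c$, using digit sequences to measure these distances.

A *system* consists of a sequence $\lambda:\mathbb Z\to W$, three sequences $x^p_0,x^p_1,x^p_2:\mathbb Z\to\mathbb Z/p$ for each $p$, and one *observer* for each $c\in\mathbb Z$. At step $n\in\mathbb Z$, observer $c$ reads $\lambda(n)$ and, for each $p$, the digits
$$x^p_0(n),\qquad x^p_1(n+c),\qquad x^p_2(n+2c).$$
It *$p$-ticks* at step $n$ if these three digits are not all equal.

Each observer has its own finite memory, consisting of:

- a counter $m_p(n)\in\mathbb Z/p^2$ for each $p$, with $m_p(n+1)=m_p(n)+1$ if it $p$-ticks at step $n$, and $m_p(n+1)=m_p(n)$ otherwise;
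- data that never change: a residue $u_p\in\mathbb Z/p^2$ for each $p$, a triple $(w_{00},w_{10},w_{01})\in R$, and a bit saying whether it is *flagged*.

The system is *valid* if every observer obeys the following rules at every step.

- **(S1)** If observer $c$ $p$-ticks at step $n$, then $x^p_k(n+kc)=f_p(m_p(n)+ku_p)$ for each $k\in\{0,1,2\}$ such that $m_p(n)+ku_p\neq0$ in $\mathbb Z/p^2$.
- **(S2)** Suppose that an observer both 3-ticks and 5-ticks at step $n$. If $\big(v_3(m_3(n)),v_5(m_5(n))\big)$ is $(0,0)$, $(1,0)$ or $(0,1)$, then $\lambda(n)$ is $w_{00}$, $w_{10}$ or $w_{01}$, respectively.
- **(S3)** A flagged observer has $w_{00}=w_*$ and ticks for both primes at every step. Among any three consecutive observers, at least one is flagged.

Call a system *aligned modulo $p^j$* if $x^p_k(n)=f_p(n)$ for all $k$ and all $n$ with $p^j\nmid n$.

**Lemma 2.** *If a system is aligned modulo $p^j$ and $a=v_p(c)<j$, then observer $c$ $p$-ticks exactly at the multiples of $p^a$.*

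*Proof.* If $p^a\nmid n$, all three digits equal $f_p(n)$ by (D1). Otherwise write $n=p^am$ and $c=p^au$. The residues of $m$, $m+u$, $m+2u$ modulo $p$ are distinct, so at least two are nonzero. Each nonzero one is the corresponding digit read. ∎

### 3.3 A table gives a valid system

Let $T$ be a table. Put $x_k^p=f_p$ and $\lambda(n)=T(v_3(n),v_5(n))$, with $\lambda(0)$ arbitrary. Observer $0$ never ticks. Leave it unflagged and choose the rest of its memory arbitrarily.

For $c\ne0$, let $a=v_3(c)$ and $b=v_5(c)$. Give observer $c$ the triple $(T(a,b),T(a+1,b),T(a,b+1))$, flag it exactly when $a=b=0$, and put
$$u_p=c/p^{v_p(c)},\qquad m_p(n)=\big\lceil n/p^{v_p(c)}\big\rceil\qquad(\text{both modulo }p^2).$$
By Lemma 2, these counters advance exactly at the ticks. At a $p$-tick we have
$$m_p(n)+ku_p\equiv (n+kc)/p^{v_p(c)}\pmod{p^2}.$$
This gives (S1) by (D1). With $k=0$, it shows that $v_p(n)=v_p(c)+v_p(m_p(n))$ whenever $m_p(n)\ne0$, which gives (S2). Rule (S3) holds by Lemma 2, because $T(0,0)=w_*$ and one of any three consecutive integers is coprime to $15$.

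### 3.4 A valid system gives a table

The *translate* of a system by $(\alpha,\beta)\in\mathbb Z^2$ is obtained by renaming step $n+\alpha$ as $n$ and observer $c+\beta$ as $c$. Its sequences are
$$n\mapsto\lambda(n+\alpha)\qquad\text{and}\qquad n\mapsto x^p_k(n+\alpha+k\beta).$$
Translates of valid systems are valid.

**Lemma 3.** *For each $j\geq2$, a valid system has a translate that is aligned both modulo $3^j$ and modulo $5^j$.*

*Proof.* We first treat one prime $p$, by induction on $j$. We drop $p$ from the notation and represent residues by integers.

Take a flagged observer $c$. Its counter at step $n$ is $n+e$ for a constant $e$. By (S1),
$$x_k(n+kc)=f(n+e+ku)\qquad\text{whenever }p^2\nmid n+e+ku.$$
So the translate by $(-e,\,c-u)$ is aligned modulo $p^2$.

Now suppose that the system is aligned modulo $p^j$, and consider observer $c=p^{j-1}$. By Lemma 2 it ticks exactly at the steps $cm$ with $m\in\mathbb Z$. Its counter at step $cm$ is therefore $m+e$ for a constant $e$. Put $e_k=e+k(u-1)$. Rule (S1) at step $c(m-k)$ says that
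$$x_k(cm)=f(m+e_k)\qquad\text{whenever }p^2\nmid m+e_k. \tag{2}$$

If $p\nmid e_k$, then alignment gives $x_k(ce_k)=f(e_k)$, while (2) gives $x_k(ce_k)=f(2e_k)$. This contradicts (D2). Hence $p\mid e_k$, and so $p^j\mid ce_k$. It follows that
$$x_k(n-ce_k)=f(n)\qquad\text{whenever }p^{j+1}\nmid n.$$
Indeed, if $p^j\nmid n$, this holds by alignment and (D1). If $p^j\mid n$, it is (2) with $m=n/c-e_k$. Thus the translate by $(-ce,\,-c(u-1))$ is aligned modulo $p^{j+1}$, which completes the induction.

By (D1), whether the translate by $(\alpha,\beta)$ is aligned modulo $p^j$ depends only on $\alpha$ and $\beta$ modulo $p^j$. The Chinese remainder theorem therefore gives one translate that works for both primes. ∎

Fix $j\geq 2$ and pass to such a translate. Suppose that an observer $p$-ticks exactly at the multiples of $p^a$, where $a\le j-2$. Its counter at step $p^am$ is $m+e$ for a constant $e$. If $p^2\nmid e$, then alignment gives $x^p_0(p^ae)=f_p(e)$, while (S1) gives $x^p_0(p^ae)=f_p(2e)$. This again contradicts (D2). Hence
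$$m_p(n)\equiv n/p^a\pmod{p^2}\qquad\text{at every $p$-tick }n. \tag{3}$$

Let $c=3^a5^b$ with $a,b\le j-2$. By Lemma 2, observer $c$ ticks for both primes at steps $c$, $3c$ and $5c$. By (3), the valuations of its counters at these steps are $(0,0)$, $(1,0)$ and $(0,1)$. So (S2) gives
$$\big(\lambda(c),\lambda(3c),\lambda(5c)\big)=(w_{00},w_{10},w_{01})\in R.$$
A flagged observer satisfies (3) with $a=0$ for both primes, so (S2) at step $1$ gives $\lambda(1)=w_*$.

Thus $T(a,b)=\lambda(3^a5^b)$ satisfies (1) for all $a,b\le j-2$. Since $j$ is arbitrary and $W$ is finite, a table exists by compactness.

### 3.5 Systems are the orbits of a cellular automaton

At time $t$, let cell $c$ simulate observer $c$ at step $n=t+c$. The cell holds the observer's memory and the symbol $\lambda(t+c)$. For each $p$ and $k$, it also holds the block of $k+1$ consecutive digits of $x^p_k$ that starts at position
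$$n+kc=t+(k+1)c.$$
The blocks held by successive cells partition $x_k^p$. The digits that the observer reads are the first digits of its blocks.

In one time step, each cell does three things:

1. It updates its counters from the digits it reads.
2. It takes over the $\lambda$-symbol of its right neighbour.
3. It drops the first digit of each block and appends the first digit of its right neighbour's corresponding block.

This defines a CA $K$ of radius 1, and every system gives a two-sided orbit of $K$. Conversely, in any two-sided orbit, concatenating the blocks gives sequences that move one place to the left at each step, as do the $\lambda$-symbols. So every two-sided orbit comes from a system.

Rules (S1)–(S3) involve at most three adjacent cells at one time, and we take them as the test. The good orbits are then exactly the valid systems. By Sections 3.3 and 3.4, one exists if and only if a table exists, that is, if and only if $M$ never halts. Both $K$ and the test are computable from $M$. This proves the Proposition. ∎
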